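\documentclass[preprint,aps,prd,amsmath,amssymb,nofootinbib]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\sM}{\mathsf M}
\newcommand{\sD}{\mathsf D}
\newcommand{\sS}{\mathsf S}

\begin{document}

\title{Growing spherical modes of composite vacuum wormholes in
Brans-Dicke theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We linearize static Brans-Dicke thin shell wormholes in spherical
symmetry, perturbing the shell, the scalar field and the metric
together, and count the growing modes exactly. The count holds for
every $\omega\neq-3/2$, for different vacua on the two sides, and for
any barotropic shell with energy density $\sigma\neq0$. A wormhole with
$\sigma>0$ always has a growing mode, and apart from a finely tuned
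family it has at least two. For $\omega>-3/2$ stability is equivalent to
explicit inequalities, which fail whenever the squared sound speed
satisfies $-1/4\le\beta^2<3/2+\sqrt3$. In the range $0\le\beta^2\le1$,
stability requires $-2<\omega<-3/2$, $\sigma<0$ and a tuned value of
$\beta^2$. We give an example of this kind. The stability regions
reported earlier for Heckmann composites and for cut-and-paste wormholes
with positive energy disappear once the bulk is allowed to respond.
\end{abstract}

\maketitle

\section{Introduction}

A simple way to obtain a traversable wormhole \cite{MT} is to join two
vacuum regions along a thin shell \cite{Visser}. In general relativity
the shell is exotic, and its radial stability is decided by an effective
potential that depends on the squared sound speed $\beta^2$ \cite{PV}.
In Brans-Dicke theory \cite{BD} with $\omega>-3/2$, a symmetric wormhole
still needs negative surface energy \cite{BS}. When the scalar is a
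ghost, ordinary matter can suffice. This is known both for two identical
regions pasted together \cite{ERS} and for composite wormholes, in which
a Schwarzschild exterior is joined to another vacuum \cite{SK}.

The stability of these objects has been studied by letting the shell
move through the unperturbed vacua. In this way Yue and Gao \cite{YG}
found positive-energy wormholes that are stable for large $\beta^2$.
Kozyrev \cite{Koz} reported that composites with a Heckmann interior
have stability regions within $0\le\beta<1$ for all $\omega\neq-2$. The
method has recently been applied to other scalar-tensor theories
\cite{EFK}. It rests on Birkhoff's theorem, which fails here because a
moving shell emits scalar waves.

The opposite problem, with a dynamical bulk and no shell, is understood.
Gonz\'alez, Guzm\'an and Sarbach \cite{GGS} proved that each
Ellis-Bronnikov wormhole has exactly one growing spherical mode, and the
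other ghost vacua were found unstable in \cite{BFZ}. The closest work on
the coupled problem that we know is that of Tangphati {\it et al.}
\cite{TBPA}. They perturb the shell and the bulk of symmetric
Einstein-scalar-Gauss-Bonnet wormholes and find growing modes
numerically on selected backgrounds.

In this paper the coupled Brans-Dicke problem is solved analytically.
Theorem~\ref{count} gives the number of growing spherical modes in terms
of static data, and Theorem~\ref{regions} gives the stability regions.
We borrow the master equation and its regularization at a throat from
\cite{GGS,BFZ}. Our formula is of the Hamiltonian-Krein type known for
nonlinear waves \cite{CP}, but we prove it directly.

\section{Construction of the thin shell wormholes}

We start from the action
\begin{equation}
S=\frac1{16\pi}\int d^4x\sqrt{-\hat g}\left(\phi\hat R-\frac\omega\phi
\hat g^{\mu\nu}\phi_{,\mu}\phi_{,\nu}\right)+S_m ,
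\end{equation}
with $\phi>0$ and $\omega\neq-3/2$. Hats refer to the Jordan frame. Put
\begin{equation}
g_{\mu\nu}=\phi\hat g_{\mu\nu},\quad \phi=e^{-2\alpha\psi},\quad
\alpha=|2\omega+3|^{-1/2},\quad \epsilon=\operatorname{sgn}(2\omega+3).
\end{equation}
The vacuum equations become
$R_{\mu\nu}=2\epsilon\psi_{,\mu}\psi_{,\nu}$ and $\Box\psi=0$. We write
$r$ for the areal radius of $g$, so that $\hat r=e^{\alpha\psi}r$.

The shell is a perfect fluid with Jordan-frame energy density $\sigma$
and pressure $p(\sigma)$. The number $\beta^2=dp/d\sigma$ may have any
real value. Energy conservation makes $\sigma$ a function of $\hat r$,
with $\hat r\,d\sigma/d\hat r=-2(\sigma+p)$. Define
\begin{equation}
W(r,\psi)=4\pi r e^{3\alpha\psi}\sigma(e^{\alpha\psi}r).
\end{equation}
On each side let the unit normal $n$ point away from the shell, and let
$\cK=K^\tau_\tau$ be the time component of the extrinsic curvature in
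the metric $g$. The induced metric and $\psi$ are continuous, and the
Brans-Dicke junction conditions \cite{junction} read
\begin{equation}\label{junc}
\sum r_n=-W,\qquad \sum\cK=-W_r,\qquad \sum r\psi_n=\epsilon W_\psi .
\end{equation}
Here and below $\sum$ runs over the two sides, labelled $\pm$.

By constant rescalings we set $r=1$ and $\psi=0$ on the static shell. In
the harmonic coordinate $y\ge0$ \cite{Bron}, the general static vacuum
on one side is
\begin{gather}
ds^2=-N^2dt^2+N^2r^4dy^2+r^2d\Omega^2,\qquad N=e^{Ky},\qquad\psi=qy,\\
b\equiv(\ln r)_y,\qquad b_y=N^2r^2=b^2+2Kb-\epsilon q^2,\qquad b(0)=u.
\label{ric}
\end{gather}
The constants $u,K,q$ are the values of $r_n,\cK,\psi_n$ on the shell.
They satisfy
\begin{equation}\label{con}
u^2+2uK-\epsilon q^2=1 .
\end{equation}
We put $k^2=K^2+\epsilon q^2$, which may be negative.

We call the configuration a {\it wormhole} if $r\to\infty$ on both
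sides. Since $b$ increases, Eq.~(\ref{ric}) allows two kinds of end.
\begin{itemize}
\item A {\it flat end}: $b\sim1/(L-y)$ at a finite $y=L$, where
$k\coth kL=u+K$. The region is asymptotically flat and $\phi$ has a
positive limit.
\item A {\it null end}: $b\to b_\infty>0$ as $y\to\infty$. Then
$k^2\ge0$, $b_\infty=-K-k$ and
$\epsilon q^2=-b_\infty(b_\infty+2k)<0$.
\end{itemize}
A side contains a {\it throat}, that is, a zero of $b$, exactly when
$u\le0$. At a throat $b_y=-\epsilon q^2$, so throats and null ends occur
only for $\epsilon=-1$ and $q\neq0$.

We assume throughout that $\sigma\neq0$. The static junction conditions
are
\begin{equation}\label{stat}
U\equiv\sum u=-4\pi\sigma,\qquad
h\equiv\frac1U\sum K=-1-\frac{2p}\sigma,\qquad
\sum q=-\epsilon\alpha(h+2)U .
\end{equation}
Using $W_\psi=\alpha(rW_r+2W)$ and setting $J=2\beta^2(h-1)-4h-5$, we
find on the static shell
\begin{equation}\label{hess}
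\begin{gathered}
W_{rr}=(1+2\beta^2)(h-1)U=(J+5h+4)U,\\
W_{r\psi}=\alpha(J+2h+4)U,\qquad W_{\psi\psi}=\alpha^2JU .
\end{gathered}
\end{equation}

\section{Stability condition (coupled linearization)}

\subsection{Linearized equations}

Consider spherical perturbations proportional to $e^{\lambda t}$ with
$\lambda\neq0$. On every spherical timelike tube the vacuum equations
imply
\begin{gather}
\dot r_n-\cK\dot r+\epsilon r\dot\psi\psi_n=0,\label{mom}\\
2r\ddot r+\dot r^2+1-r_n^2-2rr_n\cK
+\epsilon r^2(\dot\psi^2+\psi_n^2)=0,\label{ham}
\end{gather}
where the dot is the proper time derivative.

In Gaussian normal coordinates based on the shell, Eq.~(\ref{mom})
expresses $\delta r_n$ through $\delta r$ and $\delta\psi$. The
evolution equations then form a linear first order system for
$(\delta r,\delta\psi,\delta\cK,\delta\psi_n)$. Its coefficients are
real polynomials in $\lambda^2$ and are analytic in $y$, even at a
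throat. The system preserves the constraint (\ref{ham}), which leaves a
three-dimensional space of solutions. One of them is a normal
displacement of the shell through the unperturbed vacuum. The other two
are described by the gauge invariant
\begin{equation}
\Phi=\delta\psi-q\,\delta r/(rb).
\end{equation}

Where $b\neq0$ we may use a diagonal gauge with $\delta r=0$. Let
$A=\sqrt{g_{yy}}$ and $Y=Nr^2/A$, so that $Y=1$ on the background.
Equation (\ref{mom}) gives $\delta\ln A=\epsilon q\Phi/b$. The angular
equation $(Yb)_y=NA$ gives $\delta Y_y=2(b_y/b)\,\delta\ln A$, and the
wave equation gives $\Phi_{yy}+q\,\delta Y_y=\lambda^2r^4\Phi$. Hence
\begin{equation}\label{master}
\Phi_{yy}=(2w_y+\lambda^2r^4)\Phi,\qquad w=\frac{\epsilon q^2}b-K,\qquad
w_y=-\frac{\epsilon q^2b_y}{b^2}=w^2-k^2 .
\end{equation}
Only the displacement has $\Phi\equiv0$, so every solution of
(\ref{master}) comes from a solution of the Gaussian system. Since
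$b\Phi$ is analytic, smooth perturbations correspond to solutions of
(\ref{master}) continued meromorphically through the throat. No boundary
condition is imposed there.

With $dx=r^2dy$, $x(0)=0$ and $\Psi=r\Phi$, Eq.~(\ref{master}) becomes
\begin{equation}
\Psi_{xx}=(V+\lambda^2)\Psi,\qquad V=(b_y-b^2+2w_y)/r^4 .
\end{equation}
Both kinds of end lie at $x=\infty$, and $V=O(x^{-2})$ there. From now
on $\Psi$ denotes the Jost solution, $\Psi\sim e^{-\lambda x}$. It is
analytic for $\re\lambda>0$ and continuous for $\re\lambda\ge0$,
$\lambda\neq0$.

Let $v=(\xi,\eta)^T$ be the perturbation of $(r,\psi)$ on the shell, and
suppose first that $u\neq0$. In the gauge $\delta r=0$ the shell is
displaced by the distance $\xi/u$. Therefore $\Phi(0)=e\cdot v$ with
$e=(-q/u,1)^T$, and
\[
\delta(r\psi_n)=-q(u+K)\xi/u+\Phi_y(0)-\epsilon q^2\Phi(0)/u .
\]
Equation (\ref{mom}) gives $\delta r_n=K\xi-\epsilon q\eta$, so the
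first condition in (\ref{junc}) holds identically to first order.
Equation (\ref{ham}) gives
\[
u\,\delta\cK=(\lambda^2-uK)\xi-(u+K)\delta r_n
+\epsilon q\,\delta(r\psi_n).
\]
If $\Phi$ is a multiple of $\Psi/r$, these relations combine into
$(\delta\cK,-\epsilon\,\delta(r\psi_n))^T=\sD v$, where
\begin{equation}\label{D}
\sD=\begin{pmatrix}(\lambda^2-K^2-2uK)/u&0\\0&\epsilon(u+K)\end{pmatrix}
+\epsilon\,\Gamma\,ee^T,\qquad
\Gamma(\lambda)=\Big(w-\frac{\Psi_x}\Psi\Big)_{x=0}.
\end{equation}
The two remaining junction conditions are
\begin{equation}\label{M}
\sM(\lambda)v=0,\qquad \sM=\operatorname{Hess}W+\sD_++\sD_- .
\end{equation}
The explicit coefficient of $\lambda^2$ in $\sM_{11}$ is the inertia
\begin{equation}
\mu=\frac1{u_+}+\frac1{u_-}=-\frac{4\pi\sigma}{u_+u_-}.
\end{equation}

A {\it growing mode} is a solution with $\re\lambda>0$ that is not pure
gauge and for which $\Phi$ decays at both ends. Its unknowns are
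$\xi,\eta$ and the amplitudes of the two Jost solutions. They obey
(\ref{M}) and $e_\pm\cdot v=\Phi_\pm(0)$. Written in terms of the
amplitudes, these four equations have analytic coefficients, and their
determinant is, up to sign,
\begin{equation}\label{evans}
\mathcal E(\lambda)=\Psi_+(0)\Psi_-(0)\det\sM(\lambda).
\end{equation}
Let $\cN$ be the number of zeros of $\mathcal E$ in $\re\lambda>0$,
counted with multiplicity. We call the wormhole {\it stable} if $\cN=0$.

\subsection{Response of one vacuum region}

At $\lambda=0$, Eq.~(\ref{master}) is solved by $w$ and by $1+yw$. The
solution that is smallest at the end is
\begin{equation}\label{star}
\Phi_*=k^{-2}\{K+[1-K(L-y)]w\}\quad\text{(flat end)},\qquad
\Phi_*=w\quad\text{(null end)}.
\end{equation}
At a flat end $\Phi_*\simeq L-y$, and the case $k=0$ is understood as a
limit. Below, $\Theta(s)=1$ for $s>0$ and $\Theta(s)=0$ otherwise.

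\begin{lemma}\label{side}
Let $u\neq0$, and let $P$ be the number of zeros of $\Psi(0)$ in
$\re\lambda>0$. The function $\Gamma$ is real for real $\lambda$ and has
the following properties.
\begin{enumerate}
\item[(a)] For $\lambda=is$ with $s>0$, $\Psi(0)\neq0$ and
$\im\Gamma>0$.
\item[(b)] For small $\lambda$ in the open first quadrant,
$\Psi(0)\neq0$ and
$\im\Gamma\ge C(\lambda)(1+|\Gamma|^2)\im\lambda^2$, where
$C(\lambda)\to\infty$ as $\lambda\to0$.
\item[(c)] As $\lambda\downarrow0$, $\Gamma$ is unbounded if
$\Phi_*(0)=0$. Otherwise it tends to
\begin{equation}\label{G0}
\Gamma(0)=\frac{K^2[1-(u+K)L]}{k^2\Phi_*(0)}\quad\text{(flat end)},\qquad
\Gamma(0)=\frac{K(u+K)}{w(0)}\quad\text{(null end)},
\end{equation}
where $k^2\Phi_*(0)=K^2L+(1-KL)\epsilon q^2/u$.
\item[(d)] $\Psi(0)\to1$ and $\Gamma=\lambda+O(1)$ as
$|\lambda|\to\infty$ in $\re\lambda\ge0$.
\item[(e)] $P=\Theta(-\Phi_*(0))$ for $\epsilon=1$, and $P=\Theta(-u)$
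for $\epsilon=-1$.
\end{enumerate}
\end{lemma}

{\it Proof.} Fix a point $x_*$ beyond the throat, if there is one. The
transfer matrix of $(\Psi,\Psi_x)$ from $x_*$ to $0$ has determinant
one. By the regularity of the Gaussian system, it is entire in
$\lambda^2$ and real for real $\lambda^2$.

(a) For $\lambda=is$ the flux $-\im(\bar\Psi\Psi_x)=s$ is conserved, so
$\im\Gamma=s/|\Psi(0)|^2$.

(b) Rescale $\Psi$ so that its Cauchy data at $x_*$ have unit norm.
Green's identity on $[x_*,\infty)$ and the transfer matrix give
\[
|\Psi(0)|^2\im\Gamma=\im\lambda^2
\Big(\int_{x_*}^\infty|\Psi|^2dx+O(1)\Big),\qquad
(1+|\Gamma|^2)|\Psi(0)|^2=O(1).
\]
Any sequence $\lambda\to0$ has a subsequence along which $\Psi$
converges locally to a nonzero static solution. No such solution is
square integrable. Indeed, at a flat end $\Phi$ vanishes at most
linearly while $r\sim1/(L-y)$ up to a factor. At a null end $\Phi$
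behaves as a power of $y$ while $r$ grows exponentially. By Fatou's
lemma the integral tends to infinity.

(c) The ratio $f=\Phi/\Phi_*$ obeys
$(\Phi_*^2f_y)_y=\lambda^2r^4\Phi_*^2f$. For $\lambda>0$ it is therefore
positive and decreasing beyond the throat and the last zero of $\Phi_*$,
after a choice of sign. Normalize it to one at a point there. Every
limit as $\lambda\downarrow0$ is a static solution with bounded ratio to
$\Phi_*$. It is a multiple of $\Phi_*$ because $\int dy/\Phi_*^2$
diverges at the end. Inserting (\ref{star}) into
$\Gamma=w(0)-u-\Phi_y(0)/\Phi(0)$ gives (\ref{G0}).

(d), (e) for $u>0$. Here $V$ is integrable on the half-line, and (d) is
the usual estimate for the Jost solution. The zeros of $\Psi(0)$ are
simple and correspond to the negative Dirichlet eigenvalues
$-\lambda^2$. We use Sturm's oscillation theorem \cite{Weid}: the number
of negative eigenvalues equals the number of interior zeros of the
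zero-energy solution that satisfies the boundary condition. If
$\epsilon=-1$, then $w_y\ge0$, this solution is convex in $y$, and
$P=0$. If $\epsilon=1$, Sturm's separation theorem shows that $P$ is
also the number of zeros of $\Phi_*$ in $(0,L)$. For $q=0$ we have
$\Phi_*=L-y$. For $q\neq0$ the solution $w$ is strictly monotonic, so
$\Phi_*$ has at most one zero in $[0,L)$. This gives (e).

(d), (e) for $u<0$. Let $y_t$ be the throat. We first find a static
solution $\Phi_0$ with a pole at $y_t$ and no zeros. If $k^2\ge0$ we
take $\Phi_0=w$, since $w^2>k^2$ by (\ref{master}).

If $k^2=-\kappa^2<0$, then $w=-\kappa\cot\theta$ with
$\theta=\kappa(y-y_t)$. The side lies in an interval
$\theta_1<\theta<\theta_1+\pi$ that contains $0$. The static equation is
even in $\theta$, so we may assume $-\pi/2\le\theta_1<0$. For
$\theta_1=-\pi/2$ take $\Phi_0=w$. Otherwise take
\[
\Phi_0=\frac H{\sin\theta},\qquad
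H=\sin\theta-(\theta-\theta_0)\cos\theta,\qquad
\theta_0=\theta_1-\tan\theta_1>0 .
\]
Then $H(\theta_1)=0$, $H(\theta_1+\pi)=\pi\cos\theta_1>0$ and
$H'=(\theta-\theta_0)\sin\theta$. The only possible critical values in
the interval are $\theta_0$ and $\sin\theta_0$, and they are positive
when they occur. Hence $H>0$ on the interval.

Following \cite{GGS}, we now make a Darboux transformation with
\[
\chi_0=\frac1{r\Phi_0},\qquad \ell=-\frac{\chi_{0,x}}{\chi_0},\qquad
\tilde V=\frac{\chi_{0,xx}}{\chi_0}=2\ell^2-V .
\]
At the throat $r_y=0$, and (\ref{master}) forces the constant term in
the Laurent series of $\Phi_0$ to vanish. Thus $\chi_0$ has a simple
zero without a quadratic term, and $\tilde V$ is analytic there. At the
end $\ell=O(1/x)$, so $\tilde V$ is integrable on the half-line. If
$\chi$ is the Jost solution of $\chi_{xx}=(\tilde V+\lambda^2)\chi$,
then
\begin{equation}\label{darb}
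\Psi=-(\chi_x+\ell\chi)/\lambda,\qquad \Psi_x=\ell\Psi-\lambda\chi .
\end{equation}
This gives (d). The zeros of $\Psi(0)$ are the negative eigenvalues of
$-\partial_x^2+\tilde V$ with the condition $\chi_x+\ell\chi=0$ at
$x=0$. The zero-energy solution $\chi_0$ satisfies this condition and
has exactly one zero. Hence $P=1$. \hfill$\square$

{\it A shell placed on a throat.} If $u=0$, then $\epsilon=-1$ and
$q^2=1$. The Gaussian data are analytic in $y$, so $\sD$ is the limit of
(\ref{D}) on nearby tubes. On them $\ell=-1/u+\ell_0$ with $\ell_0$
bounded. With $m=-\chi_x/\chi$, Eq.~(\ref{darb}) gives
\[
\Gamma=w-\ell+\frac{\lambda^2}{m-\ell}
=w-\ell+\lambda^2u-\lambda^2u^2(m-\ell_0)+O(u^3).
\]
By (\ref{con}) the terms $\lambda^2/u$ cancel in $\sD_{11}$, and the
limit has the form
\begin{equation}\label{D0}
\epsilon\sD=\begin{pmatrix}a_0+a_1\lambda^2&a_2-q\lambda^2\\
a_2-q\lambda^2&K\end{pmatrix}+\Gamma ee^T ,
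\end{equation}
with real constants $a_i$ and with the new definitions $e=(1,0)^T$ and
$\Gamma=-\lambda^2m$. In (\ref{evans}) the factor $\Psi(0)$ is replaced
by $\chi(0)/\lambda$, which is proportional to $\xi$.

The pair $(\chi/\lambda,\lambda\chi_x)$ at $x=0$ is linear in the
Gaussian data, with coefficients polynomial in $\lambda^2$. By
(\ref{darb}) it is obtained from $(\Psi,-\Psi_x)$ at $x_*$ by a matrix
of determinant one. The proofs of (a) and (b) therefore apply unchanged.
Instead of (d) we have $\Gamma\sim-\lambda^3$. Finally $P=0$, because
$\chi_0$ vanishes only at $x=0$.

\subsection{Number of growing modes}

The potential method assumes $\Phi_\pm\equiv0$. Such a motion needs $v$
parallel to both $(u_\pm,q_\pm)$. As $\sigma\neq0$, this means
\begin{equation}\label{par}
u_+u_-\neq0,\qquad
\frac{q_+}{u_+}=\frac{q_-}{u_-}\equiv\varrho=-\epsilon\alpha(h+2).
\end{equation}
Put $\gamma=\alpha\varrho$. By (\ref{hess}) and (\ref{D}), the second
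component of $\sM(1,\varrho)^T$ is the constant
$\alpha U[(1+\gamma)J-(h+2)(h-1)]$. The scalar junction condition thus
requires
\begin{equation}\label{dec}
(1+\gamma)J=(h+2)(h-1).
\end{equation}
We call the wormhole {\it decoupled} if (\ref{par}) and (\ref{dec})
hold. Only in this case does the motion assumed in \cite{YG,Koz} solve
the linearized equations.

For a decoupled wormhole the first component of $\sM(1,\varrho)^T$ is
\[
\mu\lambda^2-\frac{u_+u_-}U(h_+-h_-)^2+2U(1+2h-\epsilon\varrho^2),
\qquad h_\pm=K_\pm/u_\pm .
\]
Equation (\ref{con}) reads $1+2h_\pm-\epsilon\varrho^2=u_\pm^{-2}$.
Hence
\begin{equation}\label{muU}
U(1+2h-\epsilon\varrho^2)=\mu ,
\end{equation}
and the first component equals $\mu(\lambda^2-\lambda_0^2)$ with
\begin{equation}
\lambda_0^2=\frac14\Big(\frac1{u_+}-\frac1{u_-}\Big)^2-2 .
\end{equation}
We call a decoupled wormhole {\it exceptional} if $\epsilon=-1$, $\mu>0$
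and $\lambda_0^2\le0$.

\begin{theorem}\label{count}
For all sufficiently small $\lambda>0$, the matrix
$\epsilon\sM(\lambda)$ is invertible and has the same number $\nu$ of
negative eigenvalues. If the wormhole is not exceptional, then
\begin{equation}\label{index}
\cN=\begin{cases}
\nu+\sum\Theta(-\Phi_*(0)),&\omega>-3/2,\\
\nu+1+\Theta(\sigma),&\omega<-3/2 .
\end{cases}
\end{equation}
If it is exceptional, then $\nu\ge1$ and $\cN=\nu-1+\Theta(\sigma)$. In
particular, every wormhole with $\sigma>0$ is unstable.
\end{theorem}

The static matrix $\sS=\sM(0)$ is given in closed form by (\ref{hess}),
(\ref{D}) and (\ref{G0}). When it is finite and invertible, $\nu$ is the
number of negative eigenvalues of $\epsilon\sS$.

{\it Proof.} Write $F=\epsilon\sM$ and $\det F=f_1f_2$, where
\[
f_1=F_{22},\qquad f_2=F_{11}-F_{12}^2/F_{22}.
\]
The function $f_1$ is a real constant plus the sum of $\Gamma$ over the
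sides with $u\neq0$, and there is at least one such side. By
Lemma~\ref{side}(a,b), $\im f_1>0$ on the positive imaginary axis and
for small $\lambda$ in the open first quadrant. We show that the same
holds for $f_2$ if the wormhole is not decoupled.

The vector $v=(1,-F_{12}/F_{22})^T$ satisfies $Fv=(f_2,0)^T$. Since $F$
is symmetric, Eqs.~(\ref{D}) and (\ref{D0}) give
\begin{equation}\label{imf}
\im f_2=\bar v^T(\im F)v
=\sum\im\Gamma\,|e\cdot v|^2+O(\im\lambda^2)|v|^2 .
\end{equation}
Moreover, there is a constant $c_0$ such that
\begin{equation}\label{coer}
1\le|v|\le c_0\sum(1+|\Gamma|)\,|e\cdot v| .
\end{equation}
This is clear if $e_+$ and $e_-$ are independent. Otherwise (\ref{par})
holds and $v=(1,\varrho)^T+(e\cdot v)(0,1)^T$. The second component of
$Fv$ vanishes, so $(e\cdot v)F_{22}$ is a constant. This constant is
nonzero because (\ref{dec}) fails, and (\ref{coer}) follows. On the
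imaginary axis $\im\lambda^2=0$, so (\ref{imf}) and (\ref{coer}) give
$\im f_2>0$. Near the origin they give the same by Lemma~\ref{side}(b).

For small real $\lambda$, each $f_i$ is therefore strictly increasing
between its poles. The function $f_1$ has finitely many poles, and hence
finitely many zeros near the origin. The same then follows for $f_2$. So
for small $\delta>0$ there are no zeros of $\mathcal E$ with
$|\lambda|\le\delta$ and $\re\lambda>0$. By Sylvester's law of inertia,
\[
\nu=\Theta(-f_1(\delta))+\Theta(-f_2(\delta)),
\]
independently of $\delta$.

For large $|\lambda|$ we have $f_1\sim2\lambda$ and
$f_2\sim\epsilon\mu\lambda^2$ when $u_+u_-\neq0$. If one $u$ vanishes,
Eq.~(\ref{D0}) gives $f_1\sim\lambda$ and $f_2\sim-2\lambda^3$.

Let $f\sim c\lambda^j$ be any of these functions. We apply the argument
principle in the region $\delta<|\lambda|<R$, $\re\lambda>0$, using
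$f(\bar\lambda)=\overline{f(\lambda)}$. Along the arc from $R$ to $iR$
the argument changes by $j\pi/2+o(1)$. From $iR$ to $i\delta$ and on to
$\delta$, the argument stays in $[0,\pi]$. The number of zeros minus the
number of poles is therefore
\begin{equation}\label{wind}
\frac j2-\lim_{R\to\infty}\frac{\arg f(iR)}\pi+\Theta(-f(\delta))
=\Theta(-c)+\Theta(-f(\delta)).
\end{equation}
Here we used that the limit of $\arg f(iR)$ is $\pi/2$ for $j=1$, $c>0$
and for $j=3$, $c<0$. For $j=2$ it is $\pi$ if $c>0$ and $0$ if $c<0$.
Adding the zeros of the factors $\Psi_\pm(0)$ in (\ref{evans}), we get
\begin{equation}\label{pre}
\cN=\nu+P_++P_-+\Theta(-\epsilon\mu).
\end{equation}
The last term is replaced by $1$ if one $u$ vanishes.

For $\epsilon=1$ we have $u_\pm>0$ and $\mu>0$, which gives the first
line of (\ref{index}). For $\epsilon=-1$ the last three terms of
(\ref{pre}) add up to $1+\Theta(\sigma)$ in every case:
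\begin{itemize}
\item If $u_\pm>0$, then $\sigma<0$, $\mu>0$ and $P_\pm=0$.
\item If $u_+u_-<0$, then $P_++P_-=1$ and $\mu$ has the sign of
$\sigma$.
\item If $u_\pm<0$, then $\sigma>0$, $\mu<0$ and $P_\pm=1$.
\item If, say, $u_+=0$, then $P_+=0$ and
$P_-=\Theta(-u_-)=\Theta(\sigma)$.
\end{itemize}

It remains to treat a decoupled wormhole. Then $F$ is diagonal in the
basis $(1,\varrho)^T$, $(0,1)^T$, and
$f_2=\epsilon\mu(\lambda^2-\lambda_0^2)$. The count for $f_1$ is
unchanged, while $f_2$ has $\Theta(\lambda_0^2)$ zeros with
$\re\lambda>0$. This agrees with (\ref{wind}) unless $\epsilon\mu<0$ and
$\lambda_0^2\le0$, which is the exceptional case. There $f_2(\delta)<0$,
so $\nu\ge1$, and (\ref{wind}) overcounts by two. Finally, $\sigma>0$
forces one $u$ to be negative and hence $\epsilon=-1$, which gives the
last statement. \hfill$\square$

\section{Spherically symmetric wormholes}

We now apply Theorem~\ref{count} to the configurations in the
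literature.

{\it Cut-and-paste wormholes.} The solutions with $\sigma>0$ of
\cite{ERS,YG} have two flat ends and $u_+=u_-<0$. Thus $\mu<0$ and they
are not exceptional. Hence $\cN\ge2$ for every $\beta^2$, including the
values found stable in \cite{YG}.

{\it Composite wormholes.} In \cite{SK} the exterior is Schwarzschild,
$\omega<-2$ and $\sigma>0$. In the interior, $r$ diverges as the power
$1-\sqrt{(2\omega+3)/(2\omega+4)}$ of the isotropic coordinate
difference to the end, which is a null end. Since $q_+=0\neq q_-$,
condition (\ref{par}) fails. Again $\cN\ge2$ for every equation of
state.

{\it Heckmann composites.} The interior \cite{Heck} used in \cite{Koz}
is
\begin{equation}
-\hat g_{tt}\propto\Big(1-\frac B{\hat r}\Big)^{\frac\omega{\omega+2}},
\qquad \hat g_{\hat r\hat r}=\Big(1-\frac B{\hat r}\Big)^{-1},\qquad
\phi\propto\Big(1-\frac B{\hat r}\Big)^{\frac1{\omega+2}},
\end{equation}
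with $0<B<\hat r\le1$. The exterior is Schwarzschild with mass $M$. Put
$s_i=\sqrt{1-B}$ and $s_e=\sqrt{1-2M}$. The last condition in
(\ref{stat}) says that the jump of the trace of the Jordan-frame
extrinsic curvature is $\omega$ times the jump of $\phi_n/\phi$. This
gives
\begin{equation}\label{heck}
\frac{1+3s_e^2}{2s_e}=2s_i-\frac\omega{\omega+2}\,\frac{1-s_i^2}{2s_i}.
\end{equation}
For small $B$ this equation has a solution with small $M$. Since
$r^2=\phi\hat r^2$, the configuration is a wormhole in our sense exactly
when $\omega<-2$. Condition (\ref{par}) fails, so
$\cN\ge1+\Theta(\sigma)$. No Heckmann composite wormhole is stable.

Reference \cite{Koz} also requires $\hat g_{\hat r\hat r}$ to be
continuous, that is, $s_e=s_i\equiv s$. Equation (\ref{heck}) then holds
only for $\omega=-1$, where
\[
u_+=s,\qquad u_-=-\frac{1+s^2}{2s},\qquad K_+=-U=\frac{1-s^2}{2s},\qquad
K_-=q_+=0 .
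\]
Thus $p=0$, and the law $p=\beta^2\sigma$ of \cite{Koz} forces
$\beta=0$. The interior ends in a naked singularity at $y=\infty$, where
$r$ decays exponentially and $w$ has a nonzero limit. This background
lies outside Theorem~\ref{count}, but it is also unstable if we require
$\Phi$ to be bounded at the singularity.

To see this, write the bounded interior solution as $\Phi=wf$ with
\[
w^2f_y=-\lambda^2\int_y^\infty r^4w^2f\,dy,\qquad f(\infty)=1 .
\]
Then $\Gamma_-=-f_y(0)/f(0)$ is continuous and nonnegative for
$\lambda\ge0$, and it vanishes at $\lambda=0$. Hence $\sM$ is continuous
for $\lambda\ge0$, with $\sM_{11}(0)=-K_+^2/u_+<0$. Since $\mu>0$ and
$\Gamma_+\to\infty$, it is positive definite for large $\lambda$. So
$\det\sM$ vanishes at some $\lambda>0$.

\section{Stability regions}

\begin{theorem}\label{regions}
\begin{enumerate}
\item For $\omega>-3/2$, a wormhole is stable if and only if
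$\Phi_*(0)>0$ on both sides and $\sS$ is positive semidefinite. It is
unstable whenever
\begin{equation}\label{window}
-\tfrac14\le\beta^2<\tfrac32+\sqrt3 .
\end{equation}
Neither endpoint can be moved outward uniformly in $\omega$.
\item For $\omega<-3/2$, a wormhole is stable if and only if it is
exceptional, $\sigma<0$ and $\nu=1$. If $\omega\le-2$, this is
impossible for $0\le\beta^2\le1$.
\item There is a stable wormhole with two flat ends,
$-2<\omega<-3/2$ and $0<\beta^2<1$.
\end{enumerate}
\end{theorem}

{\it Proof.} We take the cases in turn.

1. {\it Case $\omega>-3/2$.} By (\ref{index}) we may assume
$\Phi_*(0)\ge0$ on both sides. Green's identity shows that each $\Gamma$
is then strictly increasing for $\lambda>0$. Since $\mu>0$, the matrix
$\sM$ is strictly increasing too. If $\Phi_*(0)=0$ on one side, then
$\sM_{22}\to-\infty$ as $\lambda\downarrow0$, and $\nu\ge1$. Otherwise
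$\nu=0$ exactly when $\sS\ge0$. This proves the criterion.

Now let $\Phi_*(0)>0$. For $k^2>0$ we have $(u+K)L=kL\coth kL\ge1$, so
$\Gamma(0)\le0$ by (\ref{G0}). For $k=0$ the side is flat space and
$\Gamma(0)=0$. Equations (\ref{hess}) and (\ref{D}) then give
\begin{equation}
\sS_{11}\le-\sum u_\pm\,G(h_\pm),\qquad
G(z)=z^2+z+1-2\beta^2(z-1).
\end{equation}
By (\ref{con}), $h_\pm=K_\pm/u_\pm>-1/2$. The function $G$ is linear in
$\beta^2$. It equals $(z+1)(z+\frac12)$ at $\beta^2=-1/4$ and
$(z-1-\sqrt3)^2$ at $\beta^2=3/2+\sqrt3$. Hence $\sS_{11}<0$ throughout
(\ref{window}).

If $\beta^2$ lies outside the closure of (\ref{window}), choose
$h>-1/2$ with $G(h)<0$. Take the symmetric wormhole with $K=hu$ and
$q=-\alpha(h+2)u$, where $u>0$ is fixed by (\ref{con}). As
$\omega\to\infty$ we have $\Phi_*\to L-y$ and
$\sS\to\operatorname{diag}(-2uG(h),2/L)>0$. The wormhole is therefore
stable for large $\omega$. The upper endpoint is the value found in
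general relativity \cite{PV}.

2. {\it Case $\omega<-3/2$.} The criterion follows from
Theorem~\ref{count}. For a stable wormhole $U>0$ and $\mu>0$, so
(\ref{muU}) gives
\begin{equation}\label{ineq}
1+2h+\varrho^2>0,\qquad
\varrho^2=\alpha^2(h+2)^2=\gamma(h+2).
\end{equation}
If $\omega\le-2$, then $\alpha^2\le1$ and hence $(h+1)(h+5)>0$. Equation
(\ref{dec}) excludes $h=1$ and $\gamma=-1$, and it becomes
\[
2\beta^2=\frac{4h+5}{h-1}+\frac{h+2}{1+\gamma}.
\]
For $h>1$ this exceeds $4$. For $h<1$, inequality (\ref{ineq}) says
$(h+2)(1+\gamma)>1-h>0$, so that
\[
0<\frac{h+2}{1+\gamma}<\frac{(h+2)^2}{1-h}.
\]
Thus $2\beta^2<-(1+h)<0$ for $-1<h<1$, and $2\beta^2>5/2$ for $h<-5$.
None of these values has $0\le\beta^2\le1$.

3. {\it Case $-2<\omega<-3/2$.} Take two identical sides and
\begin{equation}
\omega=-\frac{13}8,\qquad u=\frac2{\sqrt3},\qquad K=-\frac54u,\qquad
q=\frac32u,\qquad \beta^2=\frac3{32}.
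\end{equation}
Then $\alpha=2$, $h=-5/4$, $\gamma=3$ and $J=-27/64$. Equations
(\ref{con}), (\ref{stat}), (\ref{par}) and (\ref{dec}) hold, with
$\sigma<0$ and $p=\sigma/8$. The ends are flat because $k^2<0$. Since
$\mu>0$ and $\lambda_0^2=-2$, the wormhole is exceptional. From
(\ref{G0}),
\[
\frac{\Gamma(0)}u=-\frac{25(4+uL)}{16(9+5uL)}>-\frac{25}{36},
\]
and therefore
\[
\frac{f_1(0)}U=-\alpha^2J+1+h+\frac{\Gamma(0)}u
>\frac{23}{16}-\frac{25}{36}>0 .
\]
Hence $\nu=1$ and $\cN=0$. \hfill$\square$

The last example is isolated in $\beta^2$. Any other sound speed on the
same background violates (\ref{dec}) and gives $\cN\ge1$.

\section{Summary}

We have reduced the spherical perturbations of a Brans-Dicke thin shell
wormhole to a $2\times2$ boundary problem and counted its growing modes.
The count allows arbitrary wormhole vacua on the two sides and any
barotropic equation of state. The motion used in the potential method is
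a solution only under the conditions (\ref{par}) and (\ref{dec}). These
never hold for a Schwarzschild exterior joined to a vacuum with a
varying scalar.

For $\omega<-3/2$ the count exceeds the static index $\nu$ by one for an
exotic shell and by two for a shell of positive energy, apart from the
exceptional family. No perfect fluid shell of positive energy gives a
stable wormhole. For $0\le\beta^2\le1$ the only stable wormholes are
finely tuned ones with $\sigma<0$ and $-2<\omega<-3/2$, and such
wormholes exist.

Stability here means the absence of growing spherical modes of the
linearized equations. The stable examples may still be unstable
nonlinearly or to nonspherical perturbations, which destabilize thin
shells in general relativity \cite{PSP}. We have not treated $\sigma=0$,
$\omega=-3/2$, or regions where $\phi$ changes sign. Sides on which $r$
stays bounded were considered only for the Heckmann background with
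$\omega=-1$.

\begin{thebibliography}{99}

\bibitem{MT} M. S. Morris and K. S. Thorne, Am. J. Phys. {\bf 56}, 395
(1988).

\bibitem{Visser} M. Visser, Nucl. Phys. B {\bf 328}, 203 (1989).

\bibitem{PV} E. Poisson and M. Visser, Phys. Rev. D {\bf 52}, 7318
(1995).

\bibitem{BD} C. Brans and R. H. Dicke, Phys. Rev. {\bf 124}, 925 (1961).

\bibitem{BS} K. A. Bronnikov and A. A. Starobinsky, {\it Once again on
thin-shell wormholes in scalar-tensor gravity}, Mod. Phys. Lett. A
{\bf 24}, 1559 (2009).

\bibitem{ERS} E. F. Eiroa, M. G. Richarte and C. Simeone, {\it
Thin-shell wormholes in Brans-Dicke gravity}, Phys. Lett. A {\bf 373}, 1
(2008); erratum {\bf 373}, 2399 (2009).

\bibitem{SK} S. V. Sushkov and S. M. Kozyrev, {\it Composite vacuum
Brans-Dicke wormholes}, Phys. Rev. D {\bf 84}, 124026 (2011).

\bibitem{YG} X. Yue and S. Gao, {\it Stability of Brans-Dicke thin shell
wormholes}, Phys. Lett. A {\bf 375}, 2193 (2011).

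\bibitem{Koz} S. M. Kozyrev, {\it Stability of composite vacuum Heckmann
wormholes in Brans-Dicke theory}, arXiv:1401.6662.

\bibitem{EFK} E. F. Eiroa, G. Figueroa-Aguirre and V. Karanasou, {\it
Stability of spherical thin-shell wormholes in scalar-tensor theories},
arXiv:2511.08527.

\bibitem{GGS} J. A. Gonz\'alez, F. S. Guzm\'an and O. Sarbach, {\it
Instability of wormholes supported by a ghost scalar field. I}, Class.
Quantum Grav. {\bf 26}, 015010 (2009).

\bibitem{BFZ} K. A. Bronnikov, J. C. Fabris and A. Zhidenko, {\it On the
stability of scalar-vacuum space-times}, Eur. Phys. J. C {\bf 71}, 1791
(2011).

\bibitem{TBPA} T. Tangphati, A. Banerjee, A. Pradhan and R. Abu Hammour,
{\it Instability of Einstein-scalar-Gauss-Bonnet wormholes with a
dynamical throat shell}, arXiv:2612.23674.

\bibitem{CP} M. Chugunova and D. Pelinovsky, {\it Count of eigenvalues
in the generalized eigenvalue problem}, J. Math. Phys. {\bf 51}, 052901
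(2010).

\bibitem{junction} K. G. Suffern, J. Phys. A {\bf 15}, 1599 (1982);
C. Barrab\`es and G. F. Bressange, Class. Quantum Grav. {\bf 14}, 805
(1997).

\bibitem{Bron} K. A. Bronnikov, Acta Phys. Pol. B {\bf 4}, 251 (1973).

\bibitem{Weid} J. Weidmann, {\it Spectral Theory of Ordinary
Differential Operators}, Lecture Notes in Mathematics 1258 (Springer,
Berlin, 1987).

\bibitem{Heck} O. Heckmann, P. Jordan and W. Fricke, Z. Astrophys.
{\bf 28}, 113 (1951).

\bibitem{PSP} T. Pitre, B. Schneider and E. Poisson, {\it
Self-gravitating thin shells are dynamically unstable on all angular
scales}, arXiv:2604.05980.

\end{thebibliography}
\end{document}
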